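\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dev}{dev}

\title{Weighted Convex Matching in Linear Time:\\ Guess First, Repair Later}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheduling weighted unit-time jobs with release times and deadlines is a classical greedy problem. It amounts to vertex-weighted matching in a convex bipartite graph, and the best known running time is $\Oh(n\log n)$. Berendsohn, Gorbachev, and Kozma recently achieved linear time for the case \emph{without} release times, by evaluating a sequence of heap operations that is fixed in advance.

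We solve the general problem in optimal $\Oh(n)$ expected time. The algorithm is always correct and accesses the weights only by comparisons. It extends to any number of machines and to weights on both sides of the graph.

After a local pruning step, a scaled-down random sample predicts how the instance splits into small independent parts. The prediction is wrong for only a small fraction of the jobs, and we correct it by sampling in a matroid and in its dual.
\end{abstract}

\section{Introduction}

The greedy algorithm sorts its input but outputs only a subset. The information-theoretic bound for sorting therefore says nothing about the problems that it solves, and for each of them one may ask whether the logarithmic factor is needed. Berendsohn, Gorbachev, and Kozma~\cite{BGK} showed that it is not needed for computing the final contents of a heap. As their main application, they scheduled weighted unit-time jobs with deadlines in linear time, improving on Lawler's $\Oh(n\log n)$ algorithm~\cite{Lawler}. G\"orgens~\cite{Gorgens} obtained this application independently.

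In this paper, we remove the logarithmic factor from the full scheduling problem, in which each job also has a release time.

\subparagraph{Warmup: scheduling with release times.}
An \emph{instance} consists of time slots $1,\dots,m$ and a set $J$ of jobs. Job $j$ has a \emph{window} $W_j=[r_j,d_j]$, which is an interval of slots, and a weight $w_j$. The \emph{size} of the instance is $m+|J|$. A set of jobs is \emph{feasible} if its members can be assigned to distinct slots in their windows. The greedy algorithm scans the jobs by decreasing weight and accepts each job that keeps the accepted set feasible. We write $\opt(J)$ for the result. For nonnegative weights, it is a feasible set of maximum weight.

For example, take three slots and jobs $a,b,c,d$, in order of decreasing weight, with windows $[1,3]$, $[2,2]$, $[2,2]$, $[1,2]$. Then $\opt(J)=\{a,b,d\}$. If all jobs were released at time $1$, the answer would be $\{a,b,c\}$.

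Without release times, one can scan the jobs by deadline, keep them in a heap, and evict the lightest job whenever the heap overflows. The moments of overflow do not depend on the weights. The heap operations can thus be recorded first and evaluated later, as in~\cite{BGK}. With release times, the evicted job must come from an overloaded interval, and which intervals are overloaded depends on earlier evictions. There is no fixed sequence to evaluate.

Our first result is that linearly many comparisons still suffice. Its proof needs instances in which a feasible set of jobs is \emph{mandatory}, that is, declared heavier than all the others. The remaining jobs are \emph{free}.\footnote{We break ties by job index, so weights are distinct. Mandatory jobs are ordered by index, and comparisons that involve them cost nothing. Logarithms are binary.}

\begin{theorem}[Comparisons]\label{thm:comp}
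There is a randomized algorithm that, given an instance of size $n$ with $k\ge1$ free jobs, always computes $\opt(J)$ and makes $\Oh(k\log(2n/k))$ weight comparisons in expectation. In particular, $\Oh(n)$ comparisons suffice.
\end{theorem}

The proof first guesses the answer from a random sample. A sample cannot do this by itself. Suppose that there are two jobs with window $[1,i]$ for each $i$, and that weights decrease with the deadline. Then the heavier job of each pair is accepted, and a sparse sample says almost nothing about which one that is. We therefore use the sample only to \emph{decompose} the instance. Each resulting part is either small or essentially decided by a single threshold. The main difficulty is to show that the errors of all parts, however deeply nested, add up to a small fraction of $n$.

\subparagraph{Linear time.}
Counting comparisons leaves out a second obstacle. Even with presorted weights, no $o(n\log n)$-time algorithm was known, to the best of our knowledge. We overcome this obstacle too. We work on a word RAM with $\Theta(\log n)$-bit words and access to random words. Weights can only be compared.

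\begin{theorem}[Linear time]\label{thm:time}
There is a randomized algorithm that, given an instance of size $n$, always computes $\opt(J)$ and a schedule for it, and runs in $\Oh(n)$ expected time.
\end{theorem}

The bound is optimal, since the case of identical windows is the selection problem. The main additional ingredient is a way to discard almost all mandatory jobs when few jobs are free.

\subparagraph{Applications and future work.}
In \S\,\ref{sec:app} we derive linear expected time for $P\mid r_j,p_j=1\mid\sum w_jU_j$ and for matching in convex bipartite graphs with nonnegative weights on both sides.

Our algorithms are randomized, whereas those of~\cite{BGK} are deterministic. We do not obtain a deterministic linear bound with release times. Nor do we settle whether $\Oh(n)$ comparisons suffice for every matroid on $n$ elements. Our repair step applies to all matroids, but our guessing step relies on the windows being intervals.

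\subparagraph{Further related work.}
The unweighted problem goes back to Glover~\cite{Glover} and can be solved in linear time~\cite{LP,GT,SY}. The weighted problem was studied by Lipski and Preparata~\cite{LP} and by Katriel~\cite{Katriel}. Plaxton gave the first subquadratic algorithm~\cite{Plaxton08} and later the $\Oh(n\log n)$ bound~\cite{Plaxton13} that we improve.

We use several known ideas. Estimating a threshold from a sample is due to Floyd and Rivest~\cite{FR}. Splitting a problem along nested tight sets is standard in submodular optimization~\cite{Fujishige}. The repair step uses a variant of the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT,Karger}. We apply it both to a matroid and to its dual, much as~\cite{BGK} uses two mutually dual reductions. Precomputed decision trees were used for spanning trees in~\cite{DRT,PR}. We sparsify their randomness as in~\cite{Newman}, and we list distinct colors by range minima as in~\cite{Muthu}.

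\section{Linearly Many Comparisons}\label{sec:comp}

In this section, we prove Theorem~\ref{thm:comp}. We also track the running time of the steps that are reused in \S\,\ref{sec:time}. Throughout, $n$ and $k$ are upper bounds on the size of the instance and on its number of free jobs.

The feasible sets form a matroid with rank function $\rk$. A job belongs to $\opt(J)$ if and only if it is not spanned by heavier jobs. Deleting rejected jobs does not change $\opt(J)$. Adding or deleting any one job changes it in at most two elements. Jobs with empty windows are rejected at once, so we assume that there are none.

The \emph{components} of a set $X$ of slots are its maximal intervals. The \emph{excess} of a job set $S$ on $X$ is
\[
\exc_S(X)=|\{j\in S: W_j\subseteq X\}|-|X|.
\]
It is additive over the components of $X$. It is also supermodular, so the union of its maximizers is a maximizer. The deficiency form of Hall's theorem states that
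\begin{equation}\label{eq:hall}
|S|-\rk(S)=\max_X \exc_S(X).
\end{equation}
For a threshold $t$, let $S_{\ge t}$ denote the jobs of $S$ with weight at least $t$.

\begin{lemma}[Known tools]\label{lem:tools}\leavevmode
\begin{enumerate}
\item[(a)] Scan the jobs by nondecreasing deadline, and give each the earliest vacant slot in its window, if there is one. This schedules a maximum number of jobs. Any sequence of $\Oh(n)$ operations that find and claim the next vacant slot takes $\Oh(n)$ time~\cite{Glover,LP,GT}.
\item[(b)] The set $\opt(J)$ can be computed in $\Oh(n\log^2 n)$ time~\cite{Plaxton08}.
\item[(c)] An array can be preprocessed in linear time so that the leftmost or rightmost minimum of any range is found in constant time, with no further comparisons~\cite{GBT}.
\item[(d)] Given $N$ subsets of a totally ordered set of size $N$, all their maxima can be found with $\Oh(N)$ expected comparisons~\cite{GKKS}.
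\end{enumerate}
\end{lemma}

Adding a job to a feasible set either preserves feasibility or creates a unique circuit. With a suitable schedule, these circuits are easy to find.

\begin{lemma}\label{lem:circuit}
In $\Oh(n)$ time and without weight comparisons, a feasible set $B$ can be scheduled and preprocessed for the following constant-time queries. Given the window of a new job, either report that the job can be added to $B$, or return an interval of slots whose occupants are exactly the members of $B$ in its circuit.
\end{lemma}

\begin{proof}
Schedule $B$ by Lemma~\ref{lem:tools}(a). Let $[r(s),d(s)]$ be the window of the job in slot $s$, or $[s,s]$ if $s$ is vacant. Say that $s$ \emph{leads to} every slot of this interval. Let $T$ be the set of slots reachable from the query window $[a,b]$. By the usual alternating-path argument, the new job can be added if $T$ contains a vacant slot. Otherwise the occupants of $T$ complete its circuit.

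Let $f(s)$ be the last slot reachable from $s$ by rightward steps only. Compute $f$ from right to left: start with $x=s$, and while $x<d(s)$, replace $x$ by $f(x+1)$. The intervals jumped over merge into $[s,f(s)]$ and are never jumped over separately again, so this takes linear time. Compute the first slot $g(s)$ reachable by leftward steps symmetrically.

Put $b'=\max_{s\in[a,b]}f(s)$ and $a'=\min_{s\in[a,b']}g(s)$. All slots of $[a',b']$ are reachable. None of them leads to the left of $a'$, and no slot of $[a,b']$ leads to the right of $b'$. By the scheduling rule, a leftward step never increases $d(\cdot)$. Hence no slot of $[a',a)$ leads to the right of $b'$ either, and $T=[a',b']$. Range minima and maxima give $a'$ and $b'$, and prefix sums detect vacant slots.
\end{proof}

In particular, Lemma~\ref{lem:tools}(c), applied to the free jobs in schedule order, finds the lightest free member of $B$ in any such circuit after $\Oh(k)$ comparisons of preprocessing.

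\subparagraph{Guessing the optimum.}
The procedure \alg{Guess} has a parameter $Q\ge2$, a power of two. Put
\[
H=Q^4,\qquad K=H^2,
\]
and assume that $K\le n$. Append unused slots so that $m$ is a multiple of $K$ with $2K\le m\le 2n$. Divide the slots into \emph{blocks} of $H$ consecutive slots. A union of blocks is \emph{aligned}.

An instance is \emph{small} if it has at most $K^2$ slots. Among jobs with the same window $W$, only the $|W|$ heaviest can be accepted. Radix sorting and linear-time selection~\cite{BFPRT} therefore \emph{trim} a small instance to at most $K^6$ jobs. We always trim small instances before solving them.

\medskip\noindent
\emph{Step 1: prune.} For each interval $[iK+1,(i+2)K]\subseteq[1,m]$, solve the small instance formed by the jobs whose windows lie inside it. Delete every job that is rejected in one of these instances. Such a job is spanned by heavier jobs, so $\opt(J)$ does not change. From now on, $J$ denotes the remaining jobs, and $e_t=\exc_{J_{\ge t}}$. Every interval of at most $K$ slots lies in one of the intervals just treated. Hence, for all $t$,
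\begin{equation}\label{eq:local}
e_t(X)\le 0\qquad\text{for every interval $X$ with $|X|\le K$.}
\end{equation}

\noindent
\emph{Step 2: sample.} Let $\hat J$ contain each job independently with probability $1/Q$, and resample until $|\hat J|\le 2n/Q$. In the \emph{sample instance}, each block has $H/Q$ slots, and each job of $\hat J$ may use all blocks that meet its window. This instance has size at most $4n/Q$. Solve it.

For each block $\beta$, imagine adding a job with window $\beta$ to the optimum of the sample instance. The \emph{price} $\pi(\beta)$ is the smallest weight of a sample job in the resulting circuit, or $-\infty$ if there is no circuit. Let $U_t$ be the union of the blocks of price at least $t$. For aligned $X$, define
\[
\hat e_t(X)=Q\cdot|\{j\in\hat J_{\ge t}:W_j\subseteq X\}|-|X|.
\]

\begin{lemma}\label{lem:price}
For every $t>-\infty$, the set $U_t$ maximizes $\hat e_t$ among aligned sets.
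\end{lemma}

\begin{proof}
The function $\hat e_t$ is $Q$ times the excess of $\hat J_{\ge t}$ in the sample instance, and all maximizers of that excess are unions of blocks. Adding a job with window $\beta$ raises the maximum if and only if $\beta$ lies in the largest maximizer. By~\eqref{eq:hall}, the maximum rises exactly when the new job is spanned by $\hat J_{\ge t}$. This is equivalent to $\pi(\beta)\ge t$.
\end{proof}

\noindent
\emph{Step 3: decompose.} Build a tree whose nodes are aligned intervals with at least $K$ slots, that is, at least $H$ blocks. The root is $[1,m]$. For a node $I$, let $\ell(I)$ be the smallest price of a block in $I$, and let $\theta$ be the $H$-th smallest, counted with multiplicity.
\begin{itemize}
\item If $\theta>\ell(I)$, call $I$ \emph{narrow} and put $u(I)=\theta$.
\item Otherwise, call $I$ \emph{flat}. Let $u(I)$ be a symbolic threshold above $\ell(I)$ and below every weight larger than $\ell(I)$.
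\end{itemize}
The children of $I$ are the components of $I\cap U_{u(I)}$ that have at least $K$ slots. Let $C(I)$ be their union, and call $R(I)=I\setminus C(I)$ the \emph{region} of $I$. It contains all blocks of $I$ with price $\ell(I)$, so the construction terminates. The regions partition the slots.

Let $J(I)$ be the set of jobs for which $I$ is the smallest node containing the window. Children are never adjacent, so each such window meets $R(I)$. The slots $R(I)$, in their original order, and the jobs $J(I)$, with windows $W_j\cap R(I)$, form an instance $\mathcal S_I$. We write $\rk_I$ for its rank function.

\begin{lemma}\label{lem:tree}
Every node $I$ is a component of $U_{\ell(I)}$, and $\ell(I)<u(I)\le\ell(I')$ for each child $I'$. There are at most $4m/K$ nodes. If $I$ is narrow, then $\mathcal S_I$ is small.
\end{lemma}

\begin{proof}
The inequalities hold by construction. If $I$ is a component of $U_{\ell(I)}$, then a child $I'$ is a component of $U_{u(I)}$. Since $I'\subseteq U_{\ell(I')}\subseteq U_{u(I)}$, it is also a component of $U_{\ell(I')}$. The first claim follows by induction.

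There are at most $m/K$ leaves, and fewer nodes with two or more children. Suppose that $I$ has exactly one child $I'$. At least $H$ blocks of $I$ have price at most $\theta$. Any of them that lies in $I'$ has the smallest price there, and so belongs to $R(I')$. Thus $|R(I)|+|R(I')|\ge K$, and there are at most $2m/K$ such nodes.

In a narrow node, fewer than $H$ blocks have price below $\theta$. Removing them leaves at most $H$ components, and those that stay in the region have fewer than $H$ blocks each. Hence $|R(I)|\le H^3\le K^2$.
\end{proof}

\noindent
\emph{Step 4: combine.} Let $\tilde B$ be the union of $\opt(\mathcal S_I)$ over the narrow nodes, of $J(I)_{\ge u(I)}$ over the flat nodes, and of the mandatory jobs. Choose a maximum feasible subset of $\tilde B$ that includes the mandatory jobs. Extend it to a basis $A$ of $J$, and return $A$.

\subparagraph{The error of the guess.}
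The sample predicts that the jobs of $J(I)$ above $\ell(I)$ fill the region, and that those above $u(I)$ fit into it. We measure the failure of these predictions by
\[
a(I)=|R(I)|-\rk_I\bigl(J(I)_{\ge\ell(I)}\bigr),\qquad
b(I)=\bigl|J(I)_{\ge u(I)}\bigr|-\rk_I\bigl(J(I)_{\ge u(I)}\bigr).
\]
If $\ell(I)=-\infty$, we put $a(I)=0$ instead. Let $D=\sum_I(a(I)+b(I))$.

\begin{lemma}\label{lem:decomp}
The sets $\opt(J)$ and $\bigcup_I\opt(\mathcal S_I)$ differ in at most $4D$ jobs.
\end{lemma}

\begin{proof}
We modify the jobs of each node $I$. First, delete the $b(I)$ jobs of weight at least $u(I)$ that are rejected in $\mathcal S_I$. Next, if $\ell(I)>-\infty$, schedule $\opt(\mathcal S_I)_{\ge\ell(I)}$ in $R(I)$. For each of the $a(I)$ vacant slots, add a very heavy job whose window is that slot. Now $a(I)=b(I)=0$ for all nodes. Each of the $D$ modifications changes each of the two sets in at most two jobs. It thus suffices to show that the sets are equal when $D=0$.

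We show that for every real $t$,
\begin{equation}\label{eq:ranks}
\rk(J_{\ge t})=\sum_I\rk_I(J(I)_{\ge t}).
\end{equation}
This implies the claim, because a job is accepted exactly when the rank increases at its weight.

The right-hand side is at most the left-hand side, as the regions are disjoint. For the converse, let $\rho(I)$ be the rank of the jobs of $J_{\ge t}$ whose windows lie in $I$. Let $\sigma(I)$ be the part of the sum in~\eqref{eq:ranks} that comes from $I$ and its descendants. We prove $\rho(I)\le\sigma(I)$ from the leaves upward.

If $t\le\ell(I)$, then $t\le\ell(I')$ for every descendant $I'$. All their regions are filled, so $\sigma(I)=|I|\ge\rho(I)$.

If $\ell(I)<t\le u(I)$, the previous case applies to the children, so $\sigma(I)=|C(I)|+\rk_I(J(I)_{\ge t})$. Consider any schedule of the jobs in question. At most $|C(I)|$ of them occupy slots of $C(I)$, and the others form a feasible set of $\mathcal S_I$. Hence $\rho(I)\le\sigma(I)$.

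If $t>u(I)$, then $J(I)_{\ge t}$ is feasible in $\mathcal S_I$. By subadditivity of the rank and induction,
\[
\rho(I)\le|J(I)_{\ge t}|+\sum_{I'\text{ child of }I}\rho(I')\le\sigma(I).\qedhere
\]
\end{proof}

The next lemma is the core of the analysis. Pruning ensures that violations of Hall's condition are witnessed by few intervals, which can be rounded to blocks at little cost. A single union bound then covers all possible trees at once.

\begin{lemma}\label{lem:sample}
$\E[D]=\Oh(n/Q)$.
\end{lemma}

\begin{proof}
Fix a node $I$, and write $\ell,u,C$ for $\ell(I),u(I),C(I)$. All statements about $a(I)$ assume $\ell>-\infty$. For $C\subseteq X\subseteq I$, let
\[
Z(I,X,t)=\{j\in J(I)_{\ge t}:W_j\subseteq X\}.
\]
These are the jobs of $J_{\ge t}$ whose windows lie in $X$ but not in $C$. Therefore, the excess of $J(I)_{\ge t}$ on $X\setminus C$ in $\mathcal S_I$ is $e_t(X)-e_t(C)$. Applying~\eqref{eq:hall} in $\mathcal S_I$ gives
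\[
a(I)=\max_{C\subseteq X\subseteq I}e_\ell(X)-e_\ell(I),\qquad
b(I)=\max_{C\subseteq X\subseteq I}e_u(X)-e_u(C).
\]

\emph{Rounding.} In either formula, take a maximizer with as few slots as possible. Each of its components contains a child of $I$, or else lies in $R(I)$ and has positive excess. By~\eqref{eq:local}, a component of the second kind has more than $K$ slots. The number of components is thus at most $\nu_I$, defined as the number of children plus $|R(I)|/K$. Lemma~\ref{lem:tree} gives $\sum_I\nu_I\le5m/K$.

Enlarging the maximizer to whole blocks adds at most $2H\nu_I$ slots, and lowers its excess by at most this amount. Hence there are aligned sets $X_I$ and $X'_I$ between $C$ and $I$ with
\begin{equation}\label{eq:round}
a(I)\le 2H\nu_I+e_\ell(X_I)-e_\ell(I),\qquad
b(I)\le 2H\nu_I+e_u(X'_I)-e_u(C).
\end{equation}
Let $Y_I=I\cap U_u$. This set consists of $C$ and of further components with fewer than $K$ slots each. By~\eqref{eq:local}, we have $e_u(Y_I)\le e_u(C)$. We may therefore replace $C$ by $Y_I$ in~\eqref{eq:round}.

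\emph{Passing to the sample.} The blocks adjacent to $I$ lie outside $U_\ell$, and hence outside $U_u$. By Lemma~\ref{lem:price} and additivity over components,
\[
\hat e_\ell(X_I)\le\hat e_\ell(I),\qquad \hat e_u(X'_I)\le\hat e_u(Y_I).
\]
For a set $Z$ of jobs, let $\dev(Z)=|Z|-Q|Z\cap\hat J|$. For aligned $X$ between $C$ and $I$, we have $(e_t-\hat e_t)(X)-(e_t-\hat e_t)(C)=\dev Z(I,X,t)$. Thus,
\begin{align*}
a(I)&\le 2H\nu_I+\dev Z(I,X_I,\ell)-\dev Z(I,I,\ell),\\
b(I)&\le 2H\nu_I+\dev Z(I,X'_I,u)-\dev Z(I,Y_I,u).
\end{align*}

\emph{The union bound.} Let $\mathcal Z$ be the family of all sets $\bigcup_I Z(I,X_I,t_I)$. Here the nodes may form any laminar family of at most $4m/K$ aligned intervals that includes $[1,m]$, the sets $X_I$ are any aligned sets between $C(I)$ and $I$, and the thresholds $t_I$ are arbitrary. The family $\mathcal Z$ does not depend on the sample. Since the sets $J(I)$ are disjoint, summing our bounds over all nodes gives
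\[
D\le \frac{20Hm}{K}+4\max_{Z\in\mathcal Z}|\dev(Z)|.
\]

A laminar family is described by inserting at most $8m/K$ parentheses among the $m/H$ blocks. The sets $X_I$ are described by one bit per block. The thresholds matter only through the numbers $|J(I)_{\ge t_I}|$. These are $\Oh(n/K)$ nonnegative integers with sum at most $n$, so there are $2^{\Oh((n/K)\log K)}$ choices for them. Since $K=H^2$, we obtain $\log|\mathcal Z|=\Oh(n/H)$.

For independent sampling, Hoeffding's inequality gives $\Pr[|\dev(Z)|>\lambda]\le2\exp(-2\lambda^2/(Q^2n))$. The expected maximum over $\mathcal Z$ is therefore
\[
\Oh\bigl(Q\sqrt{n\cdot n/H}\bigr)=\Oh(n/Q).
\]
The event $|\hat J|\le2n/Q$ has probability at least $1/2$, so conditioning on it at most doubles this expectation.
\end{proof}

\begin{lemma}\label{lem:guess}
\alg{Guess} returns a basis $A$ that contains the mandatory jobs and satisfies $\E|\opt(J)\setminus A|\le c_0n/Q$, for an absolute constant $c_0$. It solves one instance of size at most $4n/Q$. It also solves small instances of total size $\Oh(n)$, with each job in at most three of them. The rest of the procedure makes $\Oh(k+n/Q)$ comparisons. If there are no mandatory jobs, it takes $\Oh(n)$ expected time.
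\end{lemma}

\begin{proof}
Consider a flat node. The optimum of $\mathcal S_I$ rejects $b(I)$ jobs of weight at least $u(I)$, and it accepts at most $a(I)$ jobs lighter than $\ell(I)$. At most one job has weight in $[\ell(I),u(I))$. Together with Lemma~\ref{lem:decomp}, this gives $|\tilde B\mathbin{\triangle}\opt(J)|\le5D+4m/K$.

The feasible subset chosen in Step 4 has at least $|\tilde B\cap\opt(J)|$ jobs, so extending it adds at most $|\opt(J)\setminus\tilde B|$ jobs. Hence
\[
|\opt(J)\setminus A|=|A\setminus\opt(J)|\le|\tilde B\mathbin{\triangle}\opt(J)|,
\]
and Lemma~\ref{lem:sample} gives the error bound.

The prices cost $\Oh(n/Q)$ time by Lemmas~\ref{lem:circuit} and~\ref{lem:tools}(c). At each node, range-minimum queries and a heap list the $H$ cheapest blocks in $\Oh(H\log H)$ time. At a flat node, further queries list all blocks of price $\ell(I)$ in constant time each. The tree is thus built in $\Oh((n/H)\log H)=\Oh(n/Q)$ time.

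Label each slot with the depth of the node whose region contains it. The leftmost and rightmost minimum labels in $W_j$ identify the node of $j$ and its window in that node's instance. Trimming and the threshold tests at flat nodes take $\Oh(n)$ time and $\Oh(k)$ comparisons.

Finding $A$ needs no comparisons. Without mandatory jobs, compute maximum matchings for $\tilde B$ and for $J$ by Lemma~\ref{lem:tools}(a). Then augment the first along all augmenting paths in their symmetric difference. This takes linear time.
\end{proof}

\subparagraph{Repairing the guess.}
We use the following version of the sampling lemma~\cite{KKT,Karger}. Its bound depends on the distance of a given basis from the optimum.

\begin{lemma}\label{lem:kkt}
Consider a matroid with a total priority order, its greedy basis $A^*$, and any basis $A$. Let $Z$ contain each element outside $A$ independently with probability $p$. Let $A'$ be the greedy basis of $A\cup Z$. Let $V$ consist of the elements outside $A\cup Z$ that are not spanned by the elements of $A'$ of higher priority. Then $A^*$ is the greedy basis of $A'\cup V$, and $\E|V|\le|A^*\setminus A|/p$.
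\end{lemma}

\begin{proof}
Every element outside $A'\cup V$ is spanned by elements of higher priority. This gives the first claim.

Call $x\notin A$ a \emph{candidate} if it is not spanned by the elements of $A\cup Z$ of higher priority. This event is independent of whether $x\in Z$. The candidates in $Z$ form $A'\setminus A$, and the others form $V$. Thus $\E|V|\le\E|A'\setminus A|/p$. Finally, $A^*\cap A\subseteq A'$ and $|A'|=|A^*|$, so $|A'\setminus A|\le|A^*\setminus A|$.
\end{proof}

We apply the lemma twice, once inside the other. Contract the mandatory jobs, so that all sets below consist of free jobs. Let $\gamma\le1$ be a power of two.

The inner procedure \alg{Extend}$(B,Y)$ receives a basis $B$ and a set $Y$ disjoint from it, and computes $\opt(B\cup Y)$. The rejected jobs form the greedy basis of the dual of the matroid on $B\cup Y$, where lighter jobs have higher priority. The set $Y$ is a basis of this dual, and restricting the dual corresponds to making jobs mandatory. Lemma~\ref{lem:kkt} thus yields the following procedure.
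\begin{enumerate}
\item Sample $Z\subseteq B$ with probability $\gamma$. Solve the instance on $B\cup Y$ in which only $Y\cup Z$ is free. Let $Y'$ be the set of rejected jobs and $B'$ the set of accepted jobs.
\item Let $V$ consist of the jobs of $B\setminus Z$ that lie in the circuit, with respect to $B'$, of some heavier job of $Y'$.
\item Solve the instance on $B\cup Y$ in which only $Y'\cup V$ is free, and return its optimum.
\end{enumerate}
Here $|Y'|=|Y|$ and $\E|V|\le|Y|/\gamma$.

The outer procedure \alg{Repair}$(A)$ applies Lemma~\ref{lem:kkt} to the matroid itself.
\begin{enumerate}
\item Sample a set $Y_1$ of jobs outside $A$ with probability $\gamma^2$. Let $A'=\alg{Extend}(A,Y_1)$.
\item Let $Y_2$ consist of the jobs outside $A\cup Y_1$ that are heavier than some job in their circuit with respect to $A'$.
\item Return $\alg{Extend}(A',Y_2)$.
\end{enumerate}

\begin{lemma}\label{lem:repair}
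Let $A$ be a random basis with $\E|\opt(J)\setminus A|\le\gamma^4k$. Then \alg{Repair} computes $\opt(J)$ by solving four instances of size at most $n$. Their total number $y$ of free jobs satisfies $\E[y]\le8\gamma k$. The remaining work can be done with $\Oh(k)$ expected comparisons or, alternatively, in $\Oh(n+y\log n)$ time.
\end{lemma}

\begin{proof}
Correctness follows from Lemma~\ref{lem:kkt}, which also gives $\E|Y_2|\le\gamma^2k$. Clearly $\E|Y_1|\le\gamma^2k$. The two instances of \alg{Extend}$(B,Y)$ have at most $2|Y|+\gamma k+|Y|/\gamma$ free jobs in expectation. For $Y=Y_1$ and for $Y=Y_2$, the expectation of this quantity is at most $4\gamma k$.

The set $Y_2$ is found by Lemmas~\ref{lem:circuit} and~\ref{lem:tools}(c). To find $V$, we need, for each job of $B\setminus Z$, the heaviest job of $Y'$ whose circuit contains it. Lemma~\ref{lem:tools}(d) does this with $\Oh(k)$ expected comparisons. Alternatively, Lemma~\ref{lem:circuit} represents the circuits by $|Y|$ intervals. A sweep that keeps the current intervals in a search tree then takes $\Oh(n+|Y|\log n)$ time.
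\end{proof}

\subparagraph{The algorithm.}
Given $\gamma$, choose $Q\ge c_0n/(\gamma^4k)$. An \emph{attempt} runs \alg{Guess} and then \alg{Repair}. It is aborted if \alg{Repair} is about to solve an instance with more than $16\gamma k$ free jobs. By Lemmas~\ref{lem:guess} and~\ref{lem:repair} and Markov's inequality, an attempt succeeds with probability at least $1/2$. We repeat independent attempts until one succeeds. The expected cost is at most twice that of one attempt.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $F(n,k)$ be the worst-case expected number of comparisons for real bounds $n\ge k>0$. If $k<1$, there are no free jobs and $F(n,k)=0$.

Otherwise, fix $\gamma=2^{-13}$. Let $Q$ be the least power of two that is at least $\max\{32,c_0/\gamma^4\}\cdot n/k$. Write $L=\log(2n/k)\ge1$, so that $\log K=\Oh(L)$. If $K>n$, sort the free jobs and run the greedy algorithm, with $\Oh(kL)$ comparisons.

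If $K\le n$, use the algorithm above. Solve each trimmed small instance by sorting its free jobs, which takes $\Oh(k\log K)$ comparisons in total. Solve the sample instance recursively, treating all its jobs as free; its size is at most $k/8$. Solve the four instances of \alg{Repair} recursively as well. For some constant $c_1$,
\[
F(n,k)\le c_1kL+2F(k/8,k/8)+8F(n,k/512).
\]
We claim that $F(n,k)\le ckL$ for a sufficiently large constant $c\ge2c_1$. By induction, the two recursive terms sum to at most
\[
\frac{ck}{4}+\frac{ck(L+9)}{64}\le\Bigl(\frac14+\frac{10}{64}\Bigr)ckL<\frac{ckL}{2}.
\]
This proves the claim.
\end{proof}

\section{Linear Time}\label{sec:time}

In this section, we prove Theorem~\ref{thm:time}. The recursion above is slow, because every call of \alg{Repair} passes all accepted jobs on as mandatory ones. We first show how to shrink such instances.

\begin{lemma}\label{lem:few}
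An instance of size $n$ with $k$ free jobs can be solved in $\Oh(n+k\log^3n)$ time.
\end{lemma}

\begin{proof}
We construct an instance of size $\Oh(k\log n)$ in which the same sets of free jobs can be added to the mandatory jobs. Lemma~\ref{lem:tools}(b), applied after replacing the weights by their ranks, then finishes the proof.

\emph{Forming chains.} Suppose that two mandatory jobs $i,j$ have the same deadline $d$ and that $r_i\le r_j$. If a schedule places $i$ in slot $d$, then $i$ and $j$ can be swapped. We may therefore decrease the deadline of $i$ by one.

Process the mandatory jobs by nonincreasing release time. Move each deadline back to the latest slot, at or before it, that no previously processed job has claimed as its deadline. This is a sequence of the steps just justified, and it takes $\Oh(n)$ time by Lemma~\ref{lem:tools}(a). The deadlines of the mandatory jobs are now distinct. Make their release times distinct symmetrically.

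View a mandatory job with window $[r,d]$ as a link from slot $r$ to slot $d$. Each slot starts at most one link and ends at most one. Apart from the slots with a loop, the slots are thus partitioned into increasing \emph{chains}, some of which may consist of a single slot. Let $\chi(I)$ be the number of chains that meet an interval $I$.

A chain with $x\ge1$ slots in $I$ has $x-1$ links inside $I$. Hence $\chi(I)$ equals $|I|$ minus the number of mandatory windows inside $I$. Let $N_S(I)$ be the number of windows of a set $S$ inside $I$. By~\eqref{eq:hall}, a set $S$ of free jobs can be added to the mandatory jobs if and only if
\begin{equation}\label{eq:chains}
N_S(I)\le\chi(I)\qquad\text{for every interval $I$.}
\end{equation}

\emph{Shortening the chains.} List the endpoints of the free windows, with multiplicity, as $x_1\le\dots\le x_{2k}$. Consider a balanced binary tree over the indices $1,\dots,2k$. For each internal node, let $h$ be its number of indices, and let $c$ be the last index of its left child. Moving right from $x_c$, inclusive, \emph{keep} the first slot of each of the first $h$ distinct chains encountered, or of all of them if there are fewer. Do the same moving left from $x_c$. This keeps $\Oh(k\log n)$ slots in total.

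A slot is the first of its chain at or after $x_c$ exactly when its predecessor on the chain is missing or lies before $x_c$. Binary search with range minima over the predecessors finds the next such slot in $\Oh(\log n)$ time. The leftward search is symmetric. All kept slots are thus found in $\Oh(n+k\log^2n)$ time.

The new instance consists of the kept slots, the free jobs with their windows restricted to these slots, and a mandatory job linking each two consecutive kept slots of a chain. Its feasibility condition is~\eqref{eq:chains} with $\chi(I)$ replaced by the number $\chi'(I)\le\chi(I)$ of chains that have a kept slot in $I$.

Both $\chi$ and $\chi'$ are monotone. It therefore suffices to compare the two conditions on intervals $I=[x_a,x_b]$ with $a<b$, where $a,\dots,b$ are the indices of all endpoints in $I$. At the lowest common ancestor of $a$ and $b$, we have $x_c\in I$ and $N_S(I)\le b-a+1\le h$. On each side of $x_c$ within $I$, either every chain present has a kept slot there, or at least $h$ chains do. Thus $\chi'(I)\ge\min\{\chi(I),h\}$, and the two conditions are equivalent.
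\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Treat all jobs as free, and put $k=n$. Choose powers of two $\gamma=\Theta(1/\log^3n)$ and $Q=\Theta(\log^{12}n)$ with $Q\ge c_0/\gamma^4$. Then $K=(\log n)^{\Oh(1)}$. The condition $K\le n$ fails only for bounded $n$, in which case we use Lemma~\ref{lem:tools}(b).

Run the algorithm of \S\,\ref{sec:comp}. Solve the sample instance by Lemma~\ref{lem:tools}(b) and the four instances of \alg{Repair} by Lemma~\ref{lem:few}. Each of these takes $\Oh(n)$ time. By Lemmas~\ref{lem:guess} and~\ref{lem:repair}, the whole algorithm takes $\Oh(n)$ expected time, apart from solving the trimmed small instances. These have size $(\log n)^{\Oh(1)}$ each, and expected total size $\Oh(n)$.

Solve the small instances in the same way, and do so once more for the instances that they generate. The instances left after these three levels have expected total size $\Oh(n)$. Each has size at most
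\[
s=(\log\log\log n)^{\Oh(1)},
\]
where we may assume $s\ge2$. We solve them by table lookup.

\subparagraph{Building the table.}
The \emph{shape} of an instance consists of its number of slots and its list of windows. There are $2^{\Oh(s\log s)}$ shapes of size at most $s$. Fix a shape of size $s'\le s$.

Theorem~\ref{thm:comp} gives a distribution over correct deterministic decision trees for this shape, with expected cost $\Oh(s')$ on every weight order. Omitting repeated comparisons makes the depth of each tree at most $s^2$. Draw $M$ trees independently, where $M$ is a power of two with $s^6\le M<2s^6$. For a fixed order, their average cost exceeds the expectation by more than $1$ with probability at most $\exp(-2s^2)$, by Hoeffding's inequality. There are at most $s!$ orders. Hence some list of $M$ correct trees has average cost $\Oh(s')$ on every order.

There are $2^{2^{\Oh(s^2)}}$ lists of $M$ trees of depth at most $s^2$. For each shape, test all lists on all orders, and store a correct list with the smallest worst-case average cost. This is done once and takes $2^{2^{\Oh(s^2)}}=o(n)$ time in total.

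\subparagraph{Time complexity.}
A shape fits into one word. To solve an instance of size $s'$, look up its list and follow a uniformly random tree from it. This takes $\Oh(s')$ expected time and always gives the optimum. The total expected time is therefore $\Oh(n)$. Finally, Lemma~\ref{lem:tools}(a) schedules $\opt(J)$.
\end{proof}

\subsection{Parallel Machines and Two-Sided Weights}\label{sec:app}

\begin{corollary}
Consider $n$ unit-time jobs with nonnegative weights and integer release times and deadlines, on any number of identical machines. Given the sorted orders of the release times and of the deadlines, a maximum-weight set of jobs that can be completed on time can be found and scheduled in $\Oh(n)$ expected time.
\end{corollary}

For polynomially bounded times, radix sorting provides the sorted orders.

\begin{proof}
Take the pairs of a time step and a machine as slots, in lexicographic order. Every window is then an interval. It remains to reduce the number of slots.

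Ignore the deadlines, and let each job take the earliest vacant slot at or after its release. The resulting set $T$ of $n$ slots does not depend on the order of the jobs, and a subset of the jobs would occupy a subset of $T$. By Lemma~\ref{lem:tools}(a), every feasible set can therefore be scheduled within $T$.

A scan in order of release times finds $T$. Merging with the sorted release times and deadlines restricts all windows to $T$. Now apply Theorem~\ref{thm:time}.
\end{proof}

\begin{corollary}
Let a convex bipartite graph on $n$ vertices be given by the endpoints of its neighborhood intervals, with nonnegative weights on all vertices. A matching that covers the maximum total weight can be found in $\Oh(n)$ expected time.
\end{corollary}

\begin{proof}
View the two sides as jobs and slots, and compute $B=\opt(J)$. Make $B$ mandatory and discard the other jobs. For each slot, add a free job whose window is that slot, giving higher priority to lighter slots. A second application of Theorem~\ref{thm:time} finds a minimum-weight set of slots that a schedule of $B$ can leave vacant. Its complement $T$ has maximum weight among the slot sets occupied by schedules of $B$.

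By the Mendelsohn--Dulmage theorem~\cite{MD}, if a set of jobs and a set of slots can each be covered by a matching, then one matching covers both. Since $B$ is a basis, the slots covered by any matching are thus contained in the slots of some schedule of $B$. Hence the matching between $B$ and $T$ has maximum weight on both sides.
\end{proof}

\end{document}
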